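\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumerate,amssymb}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\tw}{tw}
\def\dd{\hbox{-}}
\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent\parbox{\textwidth}{(\thetbox) \emph{#1}}\par\medskip}

\title{Treewidth and the lengths of holes modulo $m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An induced cycle on four or more vertices is called a \emph{hole}. Graphs with no hole of even length can be recognized in polynomial time. If their clique number is bounded then their treewidth is logarithmic, and it becomes bounded once the diamond is excluded too. We ask what remains of this when parity is replaced by an arbitrary congruence condition.

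For treewidth we give a complete answer. Fix $t\geq 7$ and a nonempty set of residues modulo $m$, and consider the $n$-vertex $(K_t,K_{t,t})$-free graphs all of whose hole lengths have these residues. Their maximum treewidth is $\Theta(n)$, $\Theta(\sqrt n)$ or $\Theta(\log n)$, and we determine which. In particular, it is never bounded. The main step is a construction of $K_7$-free layered wheels whose hole lengths all lie in any given infinite arithmetic progression.

We also prove that for every $m\geq 4$ and every $r$, it is NP-complete to decide whether a graph has a hole of length at least five that is congruent to $r$ modulo $m$. The bound on the length can be dropped unless $r\equiv 4\pmod m$.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and have no loops or parallel edges. We identify a set of vertices with the subgraph that it induces. We write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. The \emph{length} of a path or cycle is its number of edges, and a \emph{hole} is an induced cycle of length at least four. The \emph{diamond} is $K_4$ minus an edge.

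A \emph{tree decomposition} of $G$ assigns a set of vertices of $G$, called a \emph{bag}, to each node of a tree, so that every edge lies in a bag and the bags containing any given vertex form a nonempty subtree. The \emph{treewidth} $\tw(G)$ is the least $k$ for which there is a tree decomposition with all bags of size at most $k+1$.

Robertson and Seymour \cite{GMV} showed that large treewidth forces a large subdivided wall as a subgraph. Even-hole-free graphs have been the main test case for the corresponding problem about induced subgraphs. Abrishami, Chudnovsky, Hajebi and Spirkl \cite{TW4} proved the next theorem for graphs that also exclude pyramids, and conjectured that this assumption is not needed. Alecu, Chudnovsky, Hajebi and Spirkl removed it.

\begin{theorem}[\cite{TW11}]\label{thm:diamond}
For every $t$, the (even hole, diamond, $K_t$)-free graphs have bounded treewidth.
\end{theorem}

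The diamond has to be excluded: the \emph{layered wheels} of Sintiari and Trotignon \cite{ST} include (even hole, $K_4$)-free graphs of unbounded treewidth. Chudnovsky, Gartland, Hajebi, Lokshtanov and Spirkl showed that the treewidth of such graphs can only grow slowly.

\begin{theorem}[\cite{TW15}]\label{thm:log}
For every $t$, the $n$-vertex (even hole, $K_t$)-free graphs have treewidth $O(\log n)$.
\end{theorem}

At the other extreme, Chudnovsky and Maier \cite{CM} proved that $(K_t,K_{t,t})$-free graphs with a bounded number of distinct hole lengths have bounded treewidth. This leaves two natural questions. Do Theorems \ref{thm:diamond} and \ref{thm:log} hold for congruence conditions other than parity? And does some stronger condition, say that every hole has length $1$ modulo $100$, bound the treewidth even when diamonds are allowed?

Our main result answers both. Let $m\geq 2$ and let $R$ be a nonempty set of residues modulo $m$. An \emph{$R$-graph} is a graph in which the length of every hole has its residue in $R$. We call $R$ \emph{odd} if no even integer has its residue in $R$. Let $\tw_{R,t}(n)$ be the maximum treewidth of a $(K_t,K_{t,t})$-free $R$-graph with at most $n$ vertices.

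\begin{theorem}\label{thm:main}
Let $m\geq 2$ and $t\geq 7$, and let $R$ be a nonempty set of residues modulo $m$.
\begin{enumerate}[\rm (i)]
\item If $0\in R$, then $\tw_{R,t}(n)=\Theta(n)$.
\item If $0\notin R$ and $R$ is not odd, then $\tw_{R,t}(n)=\Theta(\sqrt n)$.
\item If $R$ is odd, then $\tw_{R,t}(n)=\Theta(\log n)$.
\end{enumerate}
If the diamond is also excluded, then {\rm (i)} and {\rm (ii)} are unchanged, and in {\rm (iii)} the treewidth is bounded.
\end{theorem}

A trichotomy of a similar shape is known for the tree-independence number of classes closed under induced minors \cite{TI9}; classes of $R$-graphs are in general not closed under contraction. The upper bounds in Theorem \ref{thm:main} are assembled from known results. The principal new ingredient is the following construction.

\begin{theorem}\label{thm:wheel}
For all integers $m\geq 2$ and $r\geq 5$ there exists $c$ with the following property. For every $k\geq 1$ there is a $K_7$-free graph with at most $c^k$ vertices and treewidth at least $k-1$, in which the length of every hole belongs to $\{r,r+m,r+2m,\ldots\}$.
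\end{theorem}

Like the graphs of \cite{ST} and their later variants \cite{ABBT,simple,CT}, ours are built by repeatedly adding a path that attaches to all earlier paths. What is new is the rule for the attachments, which controls every hole modulo $m$. For $m=2$ it gives a short proof that even-hole-free graphs of bounded clique number have unbounded treewidth, although with $K_7$ in place of the $K_4$ of \cite{ST}.

Our second result concerns recognition. One can test in polynomial time for an even hole \cite{CCKV} and for an odd hole \cite{CSSS}. The same is true if the hole is required to have length at least a fixed number $\ell$ \cite{CSS,CookS}. Whether this extends to other moduli is a natural next question (see \cite{CSS}), and as far as we know it has not been settled for any modulus larger than two. We show that it does not extend.

\begin{theorem}\label{thm:hard}
Fix integers $m\geq 4$ and $r$.
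\begin{enumerate}[\rm (i)]
\item For every fixed $\ell\geq 5$, it is NP-complete to decide whether a graph has a hole whose length is at least $\ell$ and congruent to $r$ modulo $m$.
\item If $r\not\equiv 4\pmod m$, it is NP-complete to decide whether a graph has a hole whose length is congruent to $r$ modulo $m$.
\end{enumerate}
\end{theorem}

For example, detecting a hole of length divisible by $m$ is NP-complete for every $m\geq 5$. So, unless $\mathrm{NP}=\mathrm{coNP}$, no structure theorem can provide efficiently checkable certificates that a graph has no such hole.

Bienstock \cite{Bienstock} proved hardness for holes of given parity through a prescribed vertex. We borrow from his reduction the idea of enforcing constraints by edges that a hole cannot use without blocking its own way back. Our task is different, because every hole of the graph must be controlled, and for $r=0$ the negative instances cannot contain a large wall as an induced minor. Bonnet and Chang \cite{BC} recently proved that the stable set problem remains NP-hard under that restriction, and their theorem prompted the reduction given here.

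We do not settle the recognition problem completely. The modulus three, and with it the problem of holes of length divisible by three, remains open.

\begin{question}\label{q:open}
Can a hole of length $r$ modulo $m$ be detected in polynomial time when $m=3$? When $m\geq 4$ and $r\equiv 4\pmod m$?
\end{question}

\subsection{Proof outline}
To prove Theorem \ref{thm:wheel}, suppose that we have built a graph $G$ whose last layer is a path $P$. We add the next layer $Q$ in two steps. In the first step, $Q$ is a stretched copy of $P$. Each interval of neighbors that a vertex has in $P$ gives rise to an interval of neighbors in $Q$, and the positions of the ends of the intervals are preserved modulo $m$. A hole that uses $Q$ can then be rerouted through $P$ without changing its length modulo $m$.

On its own, this step would increase the clique number at every layer. In the second step we therefore delete edges. Each vertex has one of three colors, the path $Q$ is divided into blocks, and each block loses its edges to the earlier vertices of one color. The holes created in this way have only two possible lengths, and we can prescribe both.

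To prove Theorem \ref{thm:hard}, we lay many parallel tracks across a sequence of columns, one column for each variable of a formula. In each column a track has a true option and a false option, and all true options are joined to all false options. A hole that uses one of the joining edges cannot cross that column. Such a hole consists of two tracks and two turns, which leaves three possible residues for its length. A hole of any other residue, apart from some very short ones, must follow a track of every clause, and so encodes a satisfying assignment. The three residues, and the holes of length four inside the columns, account for the exceptions in Question \ref{q:open}.

\subsection{Organization}
Section \ref{sec:tools} collects the known results that we need and derives the upper bound in Theorem \ref{thm:main}(ii). In Section \ref{sec:wheels} we prove Theorem \ref{thm:wheel}, and in Section \ref{sec:rates} we complete the proof of Theorem \ref{thm:main}. Section \ref{sec:hard} proves Theorem \ref{thm:hard}, and can be read independently.

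\section{Tools}\label{sec:tools}

An \emph{induced minor} of $G$ is a graph obtained from an induced subgraph of $G$ by contracting edges. We denote the $(k\times k)$-wall by $W_{k\times k}$; see \cite{AAKST} for a definition.

\subsection{Walls}
We use the following two results.

\begin{theorem}[Thomassen \cite{Thomassen}]\label{thm:thomassen}
For every $m$, every graph of sufficiently large treewidth has a cycle of length divisible by $m$.
\end{theorem}

\begin{lemma}[{\cite[Lemma 3.6]{AAKST}}]\label{lem:wall}
For every $k$ there exists $h$ such that every graph with $W_{h\times h}$ as an induced minor has an induced subgraph that is a subdivision of $W_{k\times k}$ or the line graph of a subdivision of $W_{k\times k}$.
\end{lemma}

\begin{lemma}\label{lem:nowall}
For every $m$ there exists $h$ such that every graph with $W_{h\times h}$ as an induced minor has a hole of length divisible by $m$.
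\end{lemma}
\begin{proof}
By Lemma \ref{lem:wall}, it is enough to find such a hole in every subdivision $W$ of a sufficiently large wall, and in the line graph of $W$. The graph $W$ has an induced subgraph $W'$ that is a subdivision of a smaller but still large wall, and in which no two vertices of degree three are adjacent. Every cycle of $W'$ is a hole. By Theorem \ref{thm:thomassen}, one of these holes has length divisible by $m$. Its edges form a hole of the same length in the line graph of $W$.
\end{proof}

\subsection{Balanced separators}
A \emph{balanced separator} of $G$ is a set $X\subseteq V(G)$ such that every component of $G\setminus X$ has at most $\frac23|V(G)|$ vertices. The next theorem sharpens a result of Korhonen and Lokshtanov \cite{KL}.

\begin{theorem}[Davies, Rz\k{a}\.zewski, Spalding-Jamieson and Walczak \cite{DRSW}]\label{thm:sep}
For every graph $H$ there exists $c$ such that every graph with $e\geq 1$ edges and no induced minor isomorphic to $H$ has a balanced separator of size at most $c\sqrt e$.
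\end{theorem}

\begin{theorem}[K\"uhn and Osthus \cite{KO}]\label{thm:KO}
For every graph $H$ and every $s$, every graph of sufficiently large average degree contains $K_{s,s}$ as a subgraph or a subdivision of $H$ as an induced subgraph.
\end{theorem}

\begin{lemma}\label{lem:sqrtupper}
For all $m$ and $t$, the $n$-vertex $(K_t,K_{t,t})$-free graphs with no hole of length divisible by $m$ have treewidth $O(\sqrt n)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:nowall}, these graphs exclude a fixed wall as an induced minor, and by Ramsey's theorem they exclude a fixed $K_{s,s}$ as a subgraph. So they have $O(n)$ edges by Theorem \ref{thm:KO}, and balanced separators of size $O(\sqrt n)$ by Theorem \ref{thm:sep}. Delete such a separator, decompose the components recursively, and add the separator to every bag. The resulting width is $\sum_{i\geq 0}O\big(\sqrt{(2/3)^in}\big)=O(\sqrt n)$.
\end{proof}

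\section{Layered wheels with holes in a progression}\label{sec:wheels}

Throughout this section $m\geq 2$ and $r\geq 5$ are fixed, and congruences are modulo $m$. Put $\lambda=r-3$ and $M=4m+1$, and let $\rho\in\{2,\ldots,m+1\}$ satisfy $\rho+\lambda\equiv 1$. We write $[a,b]$ for the set of integers from $a$ to $b$.

\subsection{Frames}
Let $G$ be a graph and let $P=p_1\dd\cdots\dd p_n$ be an induced path in $G$. A \emph{run} of a vertex $x\in G\setminus P$ is a maximal nonempty interval $[a,b]$ such that $x$ is adjacent to all of $p_a,\ldots,p_b$. The vertex $p_c$ of $P$ has, by definition, the single run $[c-1,c+1]$. Thus, for $x\in G$ and $i\in[1,n]$, we have $p_i\in N[x]$ if and only if $i$ lies in a run of $x$.

Let $\varphi:V(G)\to\{1,2,3\}$. We call $\varphi(x)$ the \emph{color} of $x$; adjacent vertices may have the same color. The triple $(G,P,\varphi)$ is a \emph{frame} if the following hold.
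\begin{enumerate}[(F1)]
\item Every vertex of $G\setminus P$ has a run, and every run $[a,b]$ has $b\geq a+2$.
\item No integer is both the right end of a run of a vertex of $G\setminus P$ and the left end of a run of a vertex of $G\setminus P$.
\item For every $p\in P$, the set $N(p)\setminus P$ is a clique containing no vertex of color $\varphi(p)$.
\end{enumerate}

\begin{lemma}\label{lem:runs}
Let $(G,P,\varphi)$ be a frame, and let $[a,b]$ and $[a',b']$ be runs of distinct vertices $x$ and $y$, respectively.
\begin{enumerate}[\rm (i)]
\item If the two runs share at least two integers, then $x$ and $y$ are adjacent.
\item If $b=a'$, then $x$ and $y$ are non-adjacent.
\end{enumerate}
\end{lemma}
\begin{proof}
Both statements are clear if $x,y\in P$. If $x,y\notin P$, then (i) follows from (F3), and (ii) is vacuous by (F2). So suppose that one of the two vertices is $p_c$, and the other is not in $P$. In (i), the run of the other vertex contains two of $c-1,c,c+1$, and hence contains $c$. In (ii), that run ends at $c-1$ or starts at $c+1$, so by its maximality the other vertex is not adjacent to $p_c$.
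\end{proof}

\subsection{Adding a layer}
Fix a frame $(G,P,\varphi)$ with $P=p_1\dd\cdots\dd p_n$. Take new disjoint paths $B_0,B_1,\ldots,B_{(n+1)M}$ of length $\rho$, called \emph{blocks}. Join the last vertex of each block to the first vertex of the next by a path of length $\lambda$, called a \emph{link}. Let $Q$ be the resulting path, ordered from $B_0$ onwards.

For $\varepsilon\in\{0,1\}$ and an integer $a$, define
\[
\sigma_\varepsilon(a)=aM+\varepsilon m
\qquad\text{and}\qquad
\tau_\varepsilon(a)=aM-\rho-\varepsilon m .
\]
For every $a$ we have
\[
\tau_1(a)<\tau_0(a)<\sigma_0(a)<\sigma_1(a)<\tau_1(a+1). \tag{$*$}
\]
The differences between consecutive terms are $m$, $\rho$, $m$ and $2m+1-\rho$, so each is at least two.

Put $\varepsilon(x)=1$ for $x\in P$, and $\varepsilon(x)=0$ for $x\in G\setminus P$. The \emph{span} of a run $[a,b]$ of $x$ is the subpath of $Q$ from the first vertex of $B_{\sigma_{\varepsilon(x)}(a)}$ to the last vertex of $B_{\tau_{\varepsilon(x)}(b)}$. We also call it a span of $x$. Let $G^+$ be obtained from the disjoint union of $G$ and $Q$ by joining each $x\in G$ to all vertices of all its spans.

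\begin{lemma}\label{lem:clique}
Distinct spans of the same vertex are disjoint. For every $z\in Q$, the neighbors of $z$ in $G^+\setminus Q$ form a clique.
\end{lemma}
\begin{proof}
If the spans of runs $[a,b]$ and $[a',b']$ meet, then they share a block. By $(*)$ it follows that $a<b'$ and $a'<b$, so the runs share at least two integers. Distinct runs of one vertex are disjoint, which gives the first statement. Lemma \ref{lem:runs}(i) gives the second.
\end{proof}

Next we assign one of the three colors to each block. For $c\in[1,n]$, give the color $\varphi(p_c)$ to $B_{\sigma_0(c)}$ and $B_{\tau_0(c)}$, and give some other color to $B_{\sigma_1(c-1)}$ and $B_{\tau_1(c+1)}$. By $(*)$ these blocks are all distinct, and no two of them are consecutive. So we can color the remaining blocks greedily, in such a way that consecutive blocks have different colors. By this choice and (F3), the first and last blocks of a span of $x$ never have color $\varphi(x)$.

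Suppose that a block $B_j$ of color $\varphi(x)$ lies in a span of $x$. Then $B_{j-1}$ and $B_{j+1}$ lie in that span too, and neither has color $\varphi(x)$. We call the subpath of $Q$ from the last vertex of $B_{j-1}$ to the first vertex of $B_{j+1}$ a \emph{gap} of $x$. It consists of a link, a block and another link.

Let $G'$ be obtained from $G^+$ by deleting, for every $x\in G$, all edges between $x$ and the interiors of its gaps. Extend $\varphi$ to a map $\varphi'$ on $V(G')$ by giving the color of $B_j$ to the vertices of $B_j$ and to the interior vertices of the link that follows $B_j$.

\begin{lemma}\label{lem:frame}
The following hold in $G'$.
\begin{enumerate}[\rm (i)]
\item For every $x\in G$, each maximal subpath of $Q$ that consists of neighbors of $x$ starts at the first vertex of a block and ends at the last vertex of a block.
\item No edge between $G$ and $Q$ has ends of the same color.
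\item The triple $(G',Q,\varphi')$ is a frame.
\end{enumerate}
\end{lemma}
\begin{proof}
The neighbors of $x$ in $Q$ are obtained from its spans by removing the interiors of its gaps. This proves (i). A vertex of color $\varphi(x)$ in a span of $x$ lies in the interior of a gap of $x$, and this proves (ii).

Every vertex of $G$ has a span, and is adjacent in $G'$ to all vertices of the first block of that span. Each block has $\rho+1\geq 3$ vertices, so (F1) and (F2) follow from (i). Finally, (F3) follows from (ii) and Lemma \ref{lem:clique}.
\end{proof}

\subsection{The holes}
A \emph{segment} of a hole $C$ of $G^+$ or $G'$ is a component of $C\cap Q$. Since $Q$ is an induced path, each segment is a subpath of $Q$, and $C\not\subseteq Q$. We first show that $G^+$ has no new hole lengths modulo $m$.

\begin{lemma}\label{lem:plus}
For every hole $C$ of $G^+$ there is a hole $C'$ of $G$ with $|C'|\leq |C|$ and $|C'|\equiv |C|$.
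\end{lemma}
\begin{proof}
Adjacency in this proof refers to $G^+$. We may assume that $C$ meets $Q$. Let $S$ be a segment of $C$, with first vertex $s$ and last vertex $s'$. By Lemma \ref{lem:clique}, $s\neq s'$. Let $y$ and $y'$ be the neighbors of $s$ and $s'$, respectively, in $C\setminus S$; possibly $y=y'$.

As $C$ has no triangle, $y$ is not adjacent to the vertex following $s$ in $Q$. Hence $s$ is the last vertex of the span of a run $I$ of $y$. In the same way, $s'$ is the first vertex of the span of a run $I'$ of $y'$. Let $b$ be the right end of $I$, and let $a$ be the left end of $I'$.

\sta{\label{st:length}We have $2\leq b\leq a\leq n-1$. The length of $S$ is at least $a-b$, and is congruent to $a-b$.}

Since $s$ precedes $s'$, we have $\tau_{\varepsilon(y)}(b)<\sigma_{\varepsilon(y')}(a)$, and so $b\leq a$ by $(*)$. Every run lies in $[0,n+1]$ and has at least three elements, so $b\geq 2$ and $a\leq n-1$. The length of $S$ is
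\[
\big(\sigma_{\varepsilon(y')}(a)-\tau_{\varepsilon(y)}(b)\big)(\rho+\lambda)-\rho
=\big((a-b)M+\rho+(\varepsilon(y)+\varepsilon(y'))m\big)(\rho+\lambda)-\rho .
\]
This is at least $a-b$, and it is congruent to $a-b$ because $M\equiv\rho+\lambda\equiv 1$. This proves \eqref{st:length}.

\medskip
Let $P_S$ be the subpath $p_b\dd\cdots\dd p_a$ of $P$.

\sta{\label{st:induced}The path $P_S$ is disjoint from $C\setminus Q$, and the edges between $P_S$ and $C\setminus Q$ are exactly $yp_b$ and $y'p_a$.}

Let $x\in C\setminus Q$ have a run $[a_0,b_0]$ that meets $[b,a]$. We show that this run is the run $I$ of $y$ or the run $I'$ of $y'$. If its span meets $S$, then this holds by Lemma \ref{lem:clique}, since the only edges between $S$ and $C\setminus Q$ are $ys$ and $y's'$.

Otherwise the span lies entirely before or entirely after $S$. The two cases are symmetric, so assume that it lies before $S$. Then $\tau_{\varepsilon(x)}(b_0)<\tau_{\varepsilon(y)}(b)$, although $b_0\geq b$. By $(*)$, this forces $b_0=b$, $x\in P$ and $y\notin P$. Thus $x=p_{b-1}$, and by (F1) the vertex $y$ is adjacent to $p_{b-2}$, $p_{b-1}$ and $p_b$. By (F3), every neighbor of $x$ in $G\setminus P$ belongs to $N[y]$. By $(*)$, the span of $x$ is contained in the span of $I$. Hence $N[x]\subseteq N[y]$, which is impossible for two distinct vertices of a hole.

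Now $I$ meets $[b,a]$ only in $b$, and $I'$ meets it only in $a$. Moreover, if $y\in P$ then $y=p_{b-1}$, and if $y'\in P$ then $y'=p_{a+1}$. This proves \eqref{st:induced}.

\sta{\label{st:apart}If $T$ is a segment of $C$ that comes after $S$ in $Q$, then $P_S$ and $P_T$ are disjoint and there is no edge between them.}

Let $P_T$ start at $p_{b'}$, and write $I'=[a,a']$, so that $a'\geq a+2$. The span of $I'$ starts before $T$. It cannot contain the second vertex of $T$, for then $y'$ would be adjacent to two consecutive vertices of $T$. So the span ends no later than the first vertex of $T$, and $(*)$ gives $a'\leq b'$. Hence $b'\geq a+2$. This proves \eqref{st:apart}.

\medskip
Replace every segment $S$ of $C$ by $P_S$. By \eqref{st:length}, \eqref{st:induced} and \eqref{st:apart}, the result is an induced cycle $C'$ of $G$ of the required length, provided that it has at least four vertices. If it has at most three, then $C$ has only one segment, and one of two things happens. Either $y=y'$ and $a\leq b+1$, which contradicts the maximality of the distinct runs $I$ and $I'$; or $y$ is adjacent to $y'$ and $a=b$, which contradicts Lemma \ref{lem:runs}(ii).
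\end{proof}

Next we determine the holes that are created by deleting edges.

\begin{lemma}\label{lem:thin}
Every hole of $G'$ that is not a hole of $G^+$ has length $\lambda+3$ or $2\lambda+\rho+2$.
\end{lemma}
\begin{proof}
Let $C$ be such a hole. It has a chord in $G^+$, so there are $x\in C\setminus Q$ and $z\in C\cap Q$ with $z$ in the interior of a gap $\Gamma$ of $x$. Let $g$ and $g'$ be the first and last vertices of $\Gamma$; both are adjacent to $x$ in $G'$. Let $S$ be the segment containing $z$, with first vertex $s$ and last vertex $s'$. Let $y$ and $y'$ be the vertices of $C\setminus S$ that attach to $s$ and $s'$, as before. No interior vertex of $S$ is adjacent to $x$ in $G'$, and so $S\subseteq\Gamma$.

If $s=g$, then $y=x$. If $s\neq g$, then $s$ is in the interior of $\Gamma$, so $y\neq x$; and as both $x$ and $y$ are adjacent to $s$ in $G^+$, Lemma \ref{lem:clique} shows that $y$ is adjacent to $x$. The same statements hold for $s'$, $g'$ and $y'$.

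Suppose first that $s=g$ and $s'=g'$. Then $C=\Gamma\cup\{x\}$, which has length $2\lambda+\rho+2$.

Next, suppose that $s=g$ and $s'\neq g'$. Then $C=S\cup\{x,y'\}$. In $G'$, the vertex $y'$ is adjacent to $s'$ and not to the vertex preceding $s'$. By Lemma \ref{lem:frame}(i), $s'$ is the first vertex of a block, and this must be the block in the middle of $\Gamma$. So $S$ is a link, and $C$ has length $\lambda+3$. The case $s\neq g$, $s'=g'$ is symmetric.

Finally, suppose that $s\neq g$ and $s'\neq g'$. We have $y\neq y'$, since otherwise $C=S\cup\{y\}$ would not contain $x$. So $y$ and $y'$ are the two neighbors of $x$ in $C$, and are non-adjacent. By Lemma \ref{lem:clique}, $s\neq s'$. By Lemma \ref{lem:frame}(i), $s$ is the last vertex of a block and $s'$ is the first vertex of a later block. But the interior of $\Gamma$ meets only one block, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wheel}]
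Start with the frame $(G_1,P_1,\varphi_1)$ that has a single vertex. Obtain $(G_{i+1},P_{i+1},\varphi_{i+1})$ from $(G_i,P_i,\varphi_i)$ by adding a layer as above; it is a frame by Lemma \ref{lem:frame}(iii). We claim that $G_k$ has the required properties.

The vertex set of $G_k$ is the disjoint union of the induced paths $P_1,\ldots,P_k$. Since
\[
|P_{i+1}|\leq \big((|P_i|+1)M+1\big)(\rho+\lambda)\leq 3M(\rho+\lambda)|P_i|,
\]
we have $|G_k|\leq c^k$ for $c=3M(\rho+\lambda)$. By (F1), every vertex of $P_i$ has a neighbor in $P_j$ whenever $i<j$. So $G_k$ has a $K_k$ minor, and $\tw(G_k)\geq k-1$.

By Lemma \ref{lem:frame}(ii), adjacent vertices of the same color lie in the same path $P_i$. A clique therefore has at most two vertices of each color, and $G_k$ is $K_7$-free.

Lastly, $\lambda+3=r$ and $2\lambda+\rho+2=r+(\lambda+\rho-1)$, where $\lambda+\rho-1$ is a positive multiple of $m$. By Lemmas \ref{lem:plus} and \ref{lem:thin} and induction on $k$, every hole of $G_k$ has length at least $r$ and congruent to $r$.
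\end{proof}

\section{The three growth rates}\label{sec:rates}

The lower bound in Theorem \ref{thm:main}(ii) comes from the graphs of Pohoata \cite{Pohoata} and Davies \cite{Davies}, with the attachments adjusted to the modulus.

\begin{lemma}\label{lem:sqrtlower}
Let $m\geq 2$ and let $r\geq 6$ be even. For every $k$ there is a (diamond, $K_4$, $C_4$)-free graph with $O(k^2)$ vertices and treewidth at least $k$, in which every hole has length $r$ modulo $m$.
\end{lemma}
\begin{proof}
Put $\mu=r/2-2$, and let $q\in[0,m-1]$ satisfy $q+\mu\equiv 0\pmod m$. A \emph{zone} is a path formed by concatenating $m$ \emph{pieces} of length $r-2$ and $q$ pieces of length one, with no two pieces of length one consecutive. Its length is congruent to $q$.

Take $k$ disjoint paths. Each consists of $k$ zones, with consecutive zones joined by subpaths of length $\mu$. For $i\in[1,k]$, add a vertex $x_i$ adjacent to the ends of all the pieces in the $i$th zone of every path. The graph has $O(k^2)$ vertices and a $K_{k,k}$ minor, so its treewidth is at least $k$. Every triangle consists of some $x_i$ and a piece of length one, and no two triangles share an edge. So the graph is (diamond, $K_4$)-free.

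Let $C$ be a hole. It contains at least one of $x_1,\ldots,x_k$. If it contains exactly one, then the rest of $C$ is a piece of length $r-2$, and $C$ has length $r$. Suppose that $C$ contains $x_h,x_i,x_j$ with $h<i<j$. Then one of the two paths of $C$ from $x_h$ to $x_j$ avoids $N[x_i]$. This is impossible, as $N[x_i]$ separates $x_h$ from $x_j$.

In the remaining case $C$ contains exactly two of these vertices, say $x_i$ and $x_j$ with $i<j$. Each of the two components of $C\setminus\{x_i,x_j\}$ then runs from the last vertex of an $i$th zone to the first vertex of a $j$th zone. Its length is at least $\mu$ and congruent to $\mu+(j-i-1)(q+\mu)\equiv\mu$. So the length of $C$ is at least $2\mu+4=r$ and congruent to $r$.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $0\in R$. The upper bound is trivial. For the lower bound, take cubic expanders, whose treewidth is linear in their number of vertices \cite{GM}, and replace each edge by a path of length $m$. This multiplies the number of vertices by a constant and does not decrease the treewidth. The resulting graphs have girth at least six, and the length of every cycle is divisible by $m$.

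Suppose that $0\notin R$ and $R$ is not odd. The upper bound is Lemma \ref{lem:sqrtupper}. For the lower bound, apply Lemma \ref{lem:sqrtlower} to an even integer $r\geq 6$ whose residue is in $R$. In both of the cases so far, the graphs giving the lower bound are diamond-free.

Finally, suppose that $R$ is odd. Then $R$-graphs are even-hole-free, so the upper bound is Theorem \ref{thm:log}, or Theorem \ref{thm:diamond} if the diamond is excluded. For the lower bound, apply Theorem \ref{thm:wheel} to an integer $r\geq 5$ whose residue is in $R$. The resulting graphs are $K_7$-free and have no hole of length four, so they are $(K_t,K_{t,t})$-free.
\end{proof}

\section{Detecting holes of prescribed residue}\label{sec:hard}

In this section we fix $m\geq 4$, $r\in[0,m-1]$ and $\ell\geq 5$. Congruences are again modulo $m$. We choose integers $\delta\in\{0,2\}$ and $d\geq 3$ as follows.
\begin{itemize}
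\item If $m\geq 5$ or $r$ is odd, let $\delta=0$ and $d=\lfloor r/2\rfloor+m$.
\item If $m=4$ and $r$ is even, let $\delta=2$ and $d=r/2+3$.
\end{itemize}
Choose $e\geq 2$ with $d+e\equiv 0$, and put
\[
\Sigma=\big\{2d+\alpha+\beta:\ \alpha\in\{1,2\},\ \beta\in\{2,\,1+\delta,\,2+2\delta\}\big\}.
\]
No member of $\Sigma$ is congruent to $r$. Indeed, in the first case $\alpha+\beta\in\{2,3,4\}$, while $r-2d$ is congruent to $0$ or $1$, and to $1$ if $m=4$. In the second case $\alpha+\beta\in\{3,4,5,7,8\}$, while $r-2d\equiv 2$.

\subsection{The construction}
Let $\Phi$ be an instance of 3-SAT with variables $v_1,\ldots,v_n$ and clauses $C_1,\ldots,C_N$. By repeating clauses, we may assume that $N$ is even and $N\geq\max(2m,\ell)$. We build a graph $G_\Phi$ in three steps. Every path introduced below has a left end and a right end.

First, each occurrence of a literal in a clause gets its own \emph{track}. A track has \emph{connectors} $D_0,\ldots,D_n$ and, for each $i\in[1,n]$, a \emph{true option} $T_i$ and a \emph{false option} $F_i$. These are disjoint paths. The options have length $e$, the connectors $D_0$ and $D_n$ have length $d-1$, and the other connectors have length $d-2$. Join the right end of $D_{i-1}$ to the left ends of $T_i$ and $F_i$, and join the left end of $D_i$ to the right ends of $T_i$ and $F_i$. If the literal of the track is $v_h$, delete $F_h$; if it is $\neg v_h$, delete $T_h$.

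The left end of $D_0$ and the right end of $D_n$ are the left and right \emph{terminals} of the track. A \emph{route} is a path between the two terminals that consists of all the connectors and one option for each $i$. Every route has length $d+n(d+e)\equiv d$.

Second, we form the \emph{columns}. The \emph{tail} of a false option consists of its $\delta$ leftmost vertices. For $i\in[1,n]$, let $X_i$ be the union of the options $T_i$ over all tracks. Let $Y_i$ be the union of the options $F_i$ over all tracks, with their tails removed. Add all edges between $X_i$ and $Y_i$, and call $Z_i=X_i\cup Y_i$ the $i$th column.

Third, we form the \emph{junctions}. For $j\in[1,N]$, consider the tracks of $C_j$ and $C_{j+1}$, where $C_{N+1}=C_1$. The junction $J_j$ is the set of their left terminals if $j$ is even, and the set of their right terminals if $j$ is odd. Every terminal lies in exactly one junction. Let $q\in[0,m-1]$ satisfy $N(d+2)-q\equiv r$. Turn $q$ of the $N/2$ junctions of left terminals into cliques. For each of the other $N-q$ junctions, add a new vertex, its \emph{apex}, adjacent to all of its terminals.

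This completes the construction, which takes polynomial time. Each column $Z_i$ divides $G_\Phi\setminus Z_i$ into a left side and a right side with no edges between them; the tails of the options $F_i$ belong to the left side.

\begin{lemma}\label{lem:yes}
If $\Phi$ is satisfiable, then $G_\Phi$ has a hole whose length is at least $\ell$ and congruent to $r$.
\end{lemma}
\begin{proof}
Fix a satisfying assignment, and choose for each clause the track of a true literal. In each chosen track, take the route that uses $T_i$ if $v_i$ is true and $F_i$ if $v_i$ is false. None of these options was deleted. The $N$ routes contain exactly two terminals of each junction, and together with all the apexes they form a cycle. This cycle is induced, because for each $i$ it meets only one of $X_i$ and $Y_i$. Its length is at least $N\geq\ell$, and is congruent to $Nd+2(N-q)+q\equiv r$.
\end{proof}

\subsection{Unsatisfiable formulas}
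We now account for every hole of $G_\Phi$.

\begin{lemma}\label{lem:no}
Suppose that $\Phi$ is not satisfiable. Let $C$ be a hole of $G_\Phi$ of length at least five, and of length at least six if $\delta=2$. Then the length of $C$ is congruent to a member of $\Sigma$.
\end{lemma}
\begin{proof}
We begin with the connectors and junctions.

\sta{\label{st:connector}If $C$ meets a connector, then it contains the whole connector, and at each end that is not a terminal it continues into exactly one option. If $C$ meets a junction, then it contains exactly two of its terminals, and these are joined in $C$ by an edge or through the apex.}

Suppose that $C$ contains an end $u$ of a connector, and also the ends of two options adjacent to $u$. These three vertices form a triangle, unless $\delta=2$ and $u$ is on the left of the two options. In that case $C$ also contains the tail of the false option and the vertex following the tail, because the vertices of a tail have degree two. Then $C$ has length five. So this does not happen.

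A terminal in a junction with an apex has degree two. A terminal in a junction that is a clique has just one neighbor outside the clique, and $C$ contains at most two vertices of any clique. Since the interior vertices of connectors have degree two, this proves \eqref{st:connector}.

\medskip
Call the column $Z_i$ \emph{mixed} if $C$ meets both $X_i$ and $Y_i$.

\sta{\label{st:mixed}If $Z_i$ is mixed, then $C\cap Z_i$ is a path of length one with an end in each of $X_i$ and $Y_i$, or a path of length two with both ends in $X_i$ or both ends in $Y_i$. Moreover, $C\setminus Z_i$ lies on one side of $Z_i$.}

The nonempty sets $C\cap X_i$ and $C\cap Y_i$ are complete to each other. As $C$ is a hole of length at least five, one of them has one vertex and the other has at most two. This gives the first statement. It follows that $C\setminus Z_i$ is connected, which gives the second. This proves \eqref{st:mixed}.

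\medskip
Let $i$ be the largest index of a mixed column that has the rest of $C$ on its right, and let $i=0$ if there is none. Let $j$ be the smallest index of a mixed column that has the rest of $C$ on its left, and let $j=n+1$ if there is none. By \eqref{st:mixed}, $i<j$ and no column strictly between $Z_i$ and $Z_j$ is mixed.

If $C$ meets an option in a column that is not mixed, then it contains the whole option and meets both adjacent connectors. Together with \eqref{st:connector}, this shows that the connectors met by $C$ lie on subpaths of $C$ of the following kind, which we call \emph{strands}. A strand is a subpath of a route. It starts at the right end of an option in $Z_i$, or at a left terminal if $i=0$. It ends at its first vertex in $Z_j$, or at a right terminal if $j=n+1$. Every vertex of $C$ lies in a strand, lies in $Z_i$ or $Z_j$, or is an apex. Since $d+e\equiv 0$, the length of a strand is congruent to $d+\delta$ if it ends in $Y_j$, and to $d$ otherwise.

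\sta{\label{st:two}The hole $C$ has exactly two strands.}

If $i\geq 1$, then by \eqref{st:mixed} exactly two edges of $C$ leave $Z_i$, and so there are exactly two strands. The same holds if $j\leq n$. So assume that $i=0$ and $j=n+1$. Then no column is mixed, and every strand is a route.

Consider the multigraph whose vertices are the junctions and whose edges are the tracks. It is a cycle of length $N$ with parallel edges, and each parallel class consists of the tracks of one clause. By \eqref{st:connector}, the strands form a cycle in this multigraph. If there are more than two strands, then there is one for every clause.

In that case, set $v_h$ to be true if $C$ meets $X_h$, and false otherwise. As no column is mixed, every strand uses only options that agree with this assignment. A track has only one option for the variable of its own literal, namely the option that makes the literal true. So every clause contains a true literal, a contradiction. This proves \eqref{st:two}.

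\medskip
Thus $C$ consists of two strands, a path joining their left ends, and a path joining their right ends. By \eqref{st:connector} and \eqref{st:mixed}, the path on the left has length $\alpha\in\{1,2\}$. Let $\beta$ be the length of the path on the right, plus $\delta$ for each strand that ends in $Y_j$. The length of $C$ is congruent to $2d+\alpha+\beta$.

If $j=n+1$, then $\beta=2$, because every junction of right terminals has an apex. Otherwise, by \eqref{st:mixed}, $\beta$ equals $2$, $1+\delta$ or $2+2\delta$, according as none, one or both of the strands end in $Y_j$. In every case $2d+\alpha+\beta\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Both problems are in NP. If $\Phi$ is satisfiable, then by Lemma \ref{lem:yes}, $G_\Phi$ has a hole whose length is at least $\ell$ and congruent to $r$.

Suppose that $\Phi$ is not satisfiable. No member of $\Sigma$ is congruent to $r$, and if $\delta=2$ then $5\not\equiv r$. So by Lemma \ref{lem:no}, every hole of $G_\Phi$ whose length is congruent to $r$ has length exactly four. This proves (i). If $r\not\equiv 4$, then $G_\Phi$ has no hole of length congruent to $r$ at all, which proves (ii).
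\end{proof}

\end{document}
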